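\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Conjugation curvature as a second difference]{Conjugation Curvature in $BS(1,n)$ as a Second Difference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Taback and Walker proved that the elements of positive, zero and negative conjugation curvature each have positive density in $BS(1,n)=\langle a,t \mid tat^{-1}=a^n\rangle$. We give a short, self-contained proof. On suitable sets of positive density, conjugation changes word length by a second difference of a single function on the integers, and the three signs come from three choices of base point. The positive and negative cases, previously obtained for a bounded range of radii, follow at every radius.
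\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bar-Natan, Duchin and Kropholler \cite{BDK} adapted Ollivier's metric Ricci curvature \cite{Oll} to finitely generated groups by comparing the length of an element with the lengths of its nearby conjugates. Write $l$ for word length, $S(r)$ for the sphere of radius $r\geq 1$ about the identity, and $g^q=q^{-1}gq$. The \emph{conjugation curvature} of a nontrivial element $g$ at radius $r$ is
\[
\kappa_r(g)=\frac{1}{l(g)\,|S(r)|}\sum_{q\in S(r)}\bigl(l(g)-l(g^q)\bigr).
\]
It is positive when conjugation shortens $g$ on average, and negative when conjugation lengthens it. In the Heisenberg group all three signs of $\kappa_1$ occur with positive density \cite{BDK}. Kropholler and Mallery \cite{KM} extended this to all radii. They also used dead ends to find positively curved elements, at any given radius, in the lamplighter group and in a Houghton group.

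Taback and Walker \cite{TW} treated the solvable Baumslag-Solitar groups
\[
BS(1,n)=\langle a,t\mid tat^{-1}=a^n\rangle,\qquad n\geq 2,
\]
with generating set $\{a,t\}$. They found sets of positive density on which $\kappa_r>0$ when $r=1$, on which $\kappa_r=0$ when $r\leq\max(1,\lfloor n/4\rfloor-1)$, and on which $\kappa_r<0$ when $r\leq\max(1,\lfloor n/2\rfloor-2)$. Their proof characterizes minimal digit sequences, separately for odd $n$, for even $n\geq4$ and for $n=2$. It then counts geodesics with the automata of the companion paper \cite{TWgrowth}.

We give a proof that needs neither the characterization nor the automata, and that covers more radii. For every $n\geq2$, Theorems~\ref{thm:positive}, \ref{thm:zero} and~\ref{thm:negative} show that
\begin{itemize}
\item $\{g:\kappa_r(g)>0\}$ has positive density for every $r\geq1$;
\item $\{g:\kappa_r(g)=0\}$ has positive density if $r=1$ or $4r<n$;
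\item $\{g:\kappa_r(g)<0\}$ has positive density for every $r\geq1$.
\end{itemize}
The argument uses the least number $\varphi(v)$ of terms $\pm n^i$ with sum $v$. We never have to decide which sums are shortest. It is enough to know that $\varphi$ is additive over blocks of digits separated by a short gap. From this we build, for any integer $\alpha$, a set of positive density on which
\[
l(g^q)-l(g)=\varphi(\alpha+z_q)+\varphi(\alpha-z_q)-2\varphi(\alpha)\qquad\text{for all }q\in S(r),
\]
where the integer $z_q$ does not depend on $g$. It remains to take $\alpha$ at a local maximum of $\varphi$, at a point where these second differences vanish, or at the minimum of $\varphi$.

Several ingredients come from earlier work. Geodesics in $BS(1,n)$ were described by Elder and Hermiller \cite{EH}, and Elder \cite{Elder} and Diekert and Laun \cite{DL} gave algorithms to find them. Our Proposition~\ref{prop:length} is a form of the length formula that \cite{TW} derives from \cite{EH}. We prove it by counting letters at each height, as one does in lamplighter groups \cite{CT}. Minimal signed expansions were studied by Heuberger \cite{Heu}, by Heuberger and Prodinger \cite{HP} and by Nathanson \cite{Nat}, and the recursion in Lemma~\ref{lem:recursion} is a standard device in that subject.

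From \cite{TW} we take the plan of placing a variable string of digits between a fixed prefix and suffix. The use of zero digits for negative curvature, and of a constant string of moderate digits for zero curvature, is also theirs. Our use of a local maximum is analogous to the use of dead ends in \cite{KM}. No result from these papers is assumed below.

Section~\ref{sec:model} sets up coordinates on $BS(1,n)$. Section~\ref{sec:digits} proves additivity and the length formula. Section~\ref{sec:growth} bounds the size of a sphere by an explicit injection, and Section~\ref{sec:curvature} proves the three theorems.

\section{An affine model for $BS(1,n)$}\label{sec:model}

Fix $n\geq2$, and let $\N=\{0,1,2,\dots\}$. The group $BS(1,n)$ acts faithfully on $\R$ by $a(x)=x+1$ and $t(x)=nx$. For $y\in\Z[1/n]$ let $a^y$ denote translation by $y$, so that $ta^yt^{-1}=a^{ny}$. Every element is uniquely of the form $a^yt^e$ with $y\in\Z[1/n]$ and $e\in\Z$. It also has a unique \emph{normal form}
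\[
t^{-u}a^vt^w=a^{v/n^u}t^{w-u},\qquad u,w\in\N,\quad v\in\Z,\quad n\nmid v\text{ if }uw>0.
\]

As we read a word in $a^{\pm1},t^{\pm1}$ from left to right, the current \emph{height} is the exponent sum of the letters $t^{\pm1}$ read so far. Let $e$ be the final height, and let $x_i$ be the exponent sum of the letters $a^{\pm1}$ read at height $i$. Moving every $t^{\pm1}$ to the right shows that the word represents
\begin{equation}\label{eq:word}
a^yt^e,\qquad\text{where } y=\sum_{i\in\Z}x_in^i.
\end{equation}

\section{Signed expansions and geodesic words}\label{sec:digits}

\subsection{The weight of an integer}

For $v\in\Z$ and $k\in\N$, define
\[
\varphi_k(v)=\min\Bigl\{\,\sum_{i=0}^k|x_i| \;:\; x_i\in\Z,\ \sum_{i=0}^kx_in^i=v\Bigr\}.
\]
The \emph{weight} of $v$ is $\varphi(v)=\varphi_\infty(v)=\min_k\varphi_k(v)$. In this subsection we allow $k=\infty$. Each $\varphi_k$ is an even function, and changing the digit $x_0$ shows that
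\begin{equation}\label{eq:lipschitz}
|\varphi_k(v+1)-\varphi_k(v)|\leq1.
\end{equation}

\begin{lemma}\label{lem:recursion}
For integers $p$ and $d$ with $0\leq d\leq n$,
\[
\varphi_{k+1}(d+np)=\min\{\,d+\varphi_k(p),\ n-d+\varphi_k(p+1)\,\}.
\]
In particular,
\begin{equation}\label{eq:small}
\varphi_{k+1}(d+np)=d+\varphi_k(p)\qquad\text{if }0\leq 2d<n.
\end{equation}
\end{lemma}

\begin{proof}
Separating $x_0$ from the other digits gives
\[
\varphi_{k+1}(d+np)=\min_{p'\in\Z}\bigl(|d+np-np'|+\varphi_k(p')\bigr).
\]
If $p'\notin\{p,p+1\}$, then moving $p'$ one step toward this set lowers the first summand by $n$ and raises the second by at most $1$. This proves the first formula, and \eqref{eq:small} follows from it by \eqref{eq:lipschitz}.
\end{proof}

The next lemma says that nothing is gained by carrying across a gap.

\begin{lemma}\label{lem:split}
If $L\geq2$ and $|v|\leq n^{L-2}$, then for all $p\in\Z$,
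\[
\varphi_{k+L}(v+n^Lp)=\varphi(v)+\varphi_k(p).
\]
\end{lemma}

\begin{proof}
We induct on $L$. If $L=2$, then by evenness we may assume $v\in\{0,1\}$. The case $v=0$ follows from \eqref{eq:small}. For $v=1$, Lemma~\ref{lem:recursion} and \eqref{eq:lipschitz} give $\varphi_{k+1}(1+np)\geq\varphi_k(p)=\varphi_{k+1}(np)$, so
\[
\varphi_{k+2}(1+n^2p)=\min\{1+\varphi_{k+1}(np),\ n-1+\varphi_{k+1}(1+np)\}=1+\varphi_k(p).
\]

If $L\geq3$, write $v=d+nv'$ with $0\leq d\leq n$ and $-n^{L-3}\leq v'<n^{L-3}$. The inductive hypothesis applies to both $v'$ and $v'+1$, so Lemma~\ref{lem:recursion} gives
\[
\varphi_{k+L}(v+n^Lp)=\min\{d+\varphi(v'),\ n-d+\varphi(v'+1)\}+\varphi_k(p).
\]
This minimum equals $\varphi(v)$, by Lemma~\ref{lem:recursion} with $k=\infty$.
\end{proof}

\subsection{Word length from weight}

\begin{proposition}\label{prop:length}
If $g=t^{-u}a^vt^w$ is in normal form, then
\[
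l(g)=\min_{k\geq\max(u,w)}\bigl(\varphi_k(v)+2k\bigr)-|w-u|.
\]
Every $k$ attaining the minimum satisfies $|v|<n^{k+4}$.
\end{proposition}

\begin{proof}
Since $g^{-1}=t^{-w}a^{-v}t^u$, we may assume that $m=w-u\geq0$. If $k\geq w$ and the digits $x_0,\dots,x_k$ realize $\varphi_k(v)$, then the word
\begin{equation}\label{eq:geodesic}
t^{-u}\,a^{x_0}\,t\,a^{x_1}\cdots t\,a^{x_k}\,t^{w-k}
\end{equation}
represents $g$ and has length $\varphi_k(v)+2k-m$.

Conversely, take any word for $g$, with least height $-b$ and greatest height $h$. Its height travels from $0$ to $m$. It therefore crosses each unit interval of $[-b,h]$ at least once, and each one outside $[0,m]$ at least twice, so the word has at least $2(b+h)-m$ letters $t^{\pm1}$. By \eqref{eq:word},
\[
n^{b-u}v=\sum_{i=-b}^{h}x_in^{b+i}\in\Z,
\]
so it has at least $\varphi_{b+h}(n^{b-u}v)$ letters $a^{\pm1}$. Also $b\geq u$, because either $u=0$ or $n\nmid v$. Put $k=u+h$. Then $w\leq k\leq b+h$, and $\varphi_{b+h}(n^{b-u}v)=\varphi_k(v)$ by \eqref{eq:small}. Thus the word has length at least $\varphi_k(v)+2k-m$, which proves the formula.

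If $k$ attains the minimum, then \eqref{eq:geodesic} is a geodesic. It cannot contain $a^{\pm3n}$, since $ta^{\pm3}t^{-1}$ is a shorter word for the same element. Hence $|v|<3n\sum_{i=0}^kn^i<6n^{k+1}<n^{k+4}$.
\end{proof}

\begin{remark}
The geodesic \eqref{eq:geodesic} is easy to compute. Lemma~\ref{lem:recursion} finds $\varphi_k(v)$ and digits realizing it, starting from $\varphi_0(p)=|p|$; at depth $i$ it needs only the two integers $\lfloor v/n^i\rfloor$ and $\lfloor v/n^i\rfloor+1$. Only finitely many $k$ must be tried, since Lemma~\ref{lem:split} with $p=0$ gives $\varphi_k(v)=\varphi(v)$ once $k\geq2$ and $|v|\leq n^{k-2}$.
\end{remark}

\section{Growth and density}\label{sec:growth}

As in \cite{TW}, a set $\cA\subseteq BS(1,n)$ has \emph{positive density} if there is an $\epsilon>0$ such that
\begin{equation}\label{eq:density}
\epsilon<\frac{|\cA\cap S(N)|}{|S(N)|}<1-\epsilon\qquad\text{for all large }N.
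\end{equation}
Our families of elements will be indexed by the finite sets
\[
W_N=\{\,v\in\Z \;:\; \varphi(v)\leq N\text{ and }|v|\leq n^{N-\varphi(v)}\,\}.
\]
The following lemma shows that these sets are large enough. It takes the place of the comparison between spheres and a regular language in \cite{TWgrowth}.

\begin{lemma}\label{lem:count}
For all $N\in\N$ we have $|S(N)|\leq2\,|W_{N+13}|$.
\end{lemma}

\begin{proof}
For $i\in\N$ and $v\in\Z$, put $\langle i,v\rangle=n^i(1+nv)$. This integer determines $i$ and $v$, and its weight is at most $\varphi(v)+1$. If $v\in W_M$, its absolute value is at most $n^{i+2+M-\varphi(v)}$. Therefore
\begin{equation}\label{eq:pair}
v\in W_M\quad\Longrightarrow\quad\langle i,v\rangle\in W_{M+i+3}.
\end{equation}

By inversion, at least half of the elements $g\in S(N)$ have normal form $t^{-u}a^vt^w$ with $u\leq w$. For each such $g$, choose $k$ attaining the minimum in Proposition~\ref{prop:length}. The integers $j=k-w$ and $s=\varphi_k(v)-\varphi(v)$ are nonnegative, and the proposition says that
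\[
N=u+j+s+k+\varphi(v)\qquad\text{and}\qquad v\in W_{k+4+\varphi(v)}.
\]
Three applications of \eqref{eq:pair} give $\langle u,\langle j,\langle s,v\rangle\rangle\rangle\in W_{N+13}$. This integer determines $u$, $j$, $s$ and $v$. Since $N$ is fixed, it then determines $k$ and $w$, and hence $g$.
\end{proof}

\section{Curvature of each sign in $BS(1,n)$}\label{sec:curvature}

\subsection{Conjugation and second differences}

Fix $r\geq1$. For $q=a^yt^e\in S(r)$, put $z_q=n^{r-1}y$. A word of length $r$ reads its letters $a^{\pm1}$ at heights between $1-r$ and $r-1$. So \eqref{eq:word} gives $|e|\leq r$ and
\begin{equation}\label{eq:z}
z_q=\sum_{i=0}^{2r-2}d_in^i\qquad\text{for some integers $d_i$ with }\sum_i|d_i|\leq r.
\end{equation}
In particular, $z_q$ is an integer of absolute value at most $R=rn^{2r-2}$.

The element $q_0=t^{1-r}a$ lies in $S(r)$, since any word for it needs $r-1$ letters $t^{-1}$ and at least one letter $a^{\pm1}$. It has $z_{q_0}=1$.

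For $\alpha,z\in\Z$, write
\[
\Delta_\alpha(z)=\varphi(\alpha+z)+\varphi(\alpha-z)-2\varphi(\alpha).
\]

\begin{proposition}\label{prop:main}
For every $\alpha\in\Z$ there is a set $\cA\subseteq BS(1,n)$ which satisfies the lower bound in \eqref{eq:density} and for which
\[
l(g^q)-l(g)=\Delta_\alpha(z_q)\qquad\text{for all }g\in\cA\text{ and }q\in S(r).
\]
\end{proposition}

\begin{proof}
Fix an integer $L\geq2r$ with $|\alpha|+R\leq n^{L-2}$. Given integers $K\geq2$ and $v$ with $|v|\leq n^{K-2}$, put $T=2+2L+K$ and
\[
V(z)=1+n^2(\alpha-z)+n^{2+L}v+n^{2+L+K}(\alpha+z)+n^{T+5}.
\]
Thus $V(z)$ consists of the blocks $1$, $\alpha-z$, $v$, $\alpha+z$, of widths $2$, $L$, $K$, $L$, followed by the leading block $n^5$. Let $\cA$ be the set of all elements
\[
g_{K,v}=t^{-u}a^{V(0)}t^w,\qquad\text{where }u=r+1\text{ and }w=u+L+K.
\]

\emph{Lengths.} Let $g=g_{K,v}$ and $q=a^yt^e\in S(r)$. Since $n^uy=n^2z_q$ and $n^wy=n^{2+L+K}z_q$,
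\[
g^q=t^{-(u+e)}a^{V(0)-n^uy+n^wy}\,t^{w+e}=t^{-(u+e)}a^{V(z_q)}t^{w+e}.
\]
So $g$ and $g^q$ both have the form $g'=t^{-(u+e)}a^{V(z)}t^{w+e}$ with $|e|\leq r$ and $|z|\leq R$. This is a normal form, because $0<u+e<w+e$ and $V(z)\equiv1\pmod n$.

Each of the first four terms of $V(z)$ has absolute value at most $n^{T-2}$, so $V(z)\geq n^{T+5}-n^T\geq n^{T+4}$. Hence the minimum in Proposition~\ref{prop:length} for $g'$ is attained only at values $k>T$. As $w+e\leq T$, we may take that minimum over $k=T+j$ with $j\in\N$. Four applications of Lemma~\ref{lem:split}, one for each block, give
\[
\varphi_{T+j}(V(z))=1+\varphi(\alpha-z)+\varphi(v)+\varphi(\alpha+z)+\varphi_j(n^5).
\]
Since $2T-(w-u)=4+3L+K$, we obtain
\begin{equation}\label{eq:family}
l(g')=\varphi(\alpha-z)+\varphi(\alpha+z)+\varphi(v)+K+C,
\end{equation}
where $C=5+3L+\min_{j}\bigl(\varphi_j(n^5)+2j\bigr)$ depends only on $n$ and $L$. Subtracting the case $z=0$ from the case $z=z_q$ gives $l(g^q)-l(g)=\Delta_\alpha(z_q)$.

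\emph{Density.} Fix $M\in\N$. For each $v\in W_M$ we may take $K=M-\varphi(v)+2$. By \eqref{eq:family}, the element $g_{K,v}$ then has length $M+c$, where $c=2\varphi(\alpha)+2+C$. These elements are distinct, because the normal form of $g_{K,v}$ determines $K$ and $V(0)$, and hence $v$. Now apply Lemma~\ref{lem:count} and the trivial bound $|S(N+1)|\leq4|S(N)|$. For all $N\geq c+13$,
\[
|\cA\cap S(N)|\geq|W_{N-c}|\geq\tfrac12|S(N-c-13)|\geq\tfrac12\,4^{-c-13}\,|S(N)|.\qedhere
\]
\end{proof}

In each of the next three proofs we choose $\alpha$, and Proposition~\ref{prop:main} supplies the lower bound in \eqref{eq:density}. The upper bounds then follow, since the three sets are disjoint and the positive and negative ones satisfy the lower bound for every $r$.

\subsection{Positive curvature}

\begin{theorem}\label{thm:positive}
For all $n\geq2$ and $r\geq1$, the set of $g\in BS(1,n)$ with $\kappa_r(g)>0$ has positive density.
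\end{theorem}

\begin{proof}
Ordinary base $n$ expansions show that $\varphi(x)=O(\log|x|)$ as $|x|\to\infty$. So the even function
\[
x\longmapsto\varphi(x)-\frac{|x|}{R+1}
\]
attains its maximum over $\Z$ at some $\alpha\geq0$. It is larger at $1$ than at $0$, so $\alpha\geq1$. For $|z|\leq R$, maximality gives
\[
\varphi(\alpha+z)-\varphi(\alpha)\leq\frac{|\alpha+z|-\alpha}{R+1}<1.
\]
The left side is an integer, so it is at most $0$. When $z=-1$ it is negative, because the middle term is. Hence $\Delta_\alpha(z_q)\leq0$ for all $q\in S(r)$, with strict inequality for $q=q_0$. Therefore $\kappa_r>0$ on $\cA$.
\end{proof}

\subsection{Zero curvature}

\begin{theorem}\label{thm:zero}
Let $n\geq2$ and $r\geq1$. If $r=1$ or $4r<n$, then the set of $g\in BS(1,n)$ with $\kappa_r(g)=0$ has positive density.
\end{theorem}

\begin{proof}
We find $\alpha$ with $\Delta_\alpha(z_q)=0$ for all $q\in S(r)$. If $4r<n$, take $\alpha=\sum_{i=0}^{2r-2}rn^i$. By \eqref{eq:z}, the integers $\alpha$ and $\alpha\pm z_q$ have base $n$ digits $r$ and $r\pm d_i$, all of which lie in $[0,2r]$. By \eqref{eq:small}, their weights are their digit sums, and so $\Delta_\alpha(z_q)=0$.

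If $r=1$, then $z_q\in\{0,\pm1\}$, and we need only $\Delta_\alpha(1)=0$. For $n\geq3$ take $\alpha=1$, since $0,1,2$ have weights $0,1,2$. For $n=2$ take $\alpha=6$, since $5=4+1$, $6=4+2$ and $7=8-1$ all have weight $2$.
\end{proof}

This range contains every $r\leq\max(1,\lfloor n/4\rfloor-1)$, which is the range in \cite{TW}. We do not know whether the conclusion holds at every radius.

\subsection{Negative curvature}

\begin{theorem}\label{thm:negative}
For all $n\geq2$ and $r\geq1$, the set of $g\in BS(1,n)$ with $\kappa_r(g)<0$ has positive density.
\end{theorem}

\begin{proof}
Take $\alpha=0$. Then $\Delta_0(z_q)=2\varphi(z_q)\geq0$ for all $q\in S(r)$, with strict inequality for $q=q_0$. Therefore $\kappa_r<0$ on $\cA$.
\end{proof}

\end{document}
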